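\documentclass{article}
\usepackage{amssymb,amsmath,titlesec}

\titleformat{\section}[block]{\sc\large\filcenter}{\S\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\O{\mathcal{O}}
\def\T{\mathcal{T}}
\def\Lie{\mathcal{L}}
\def\CDO{\mathcal{D}^{\mathrm{ch}}}
\def\CDC{\mathcal{E}^{\mathrm{ch},*}}
\def\Ech#1{\mathcal{E}^{\mathrm{ch},#1}}
\def\d{\partial}
\def\dbar{\bar{\partial}}
\def\tn{\widetilde{\nabla}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}

\title{\sf THE CHIRAL DOLBEAULT COMPLEX\\ AND TAYLOR POLYNOMIALS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cheung's theorem that a sheaf of chiral differential
operators on a complex manifold has a fine resolution by a sheaf of dg conformal
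vertex algebras, equal to the Dolbeault resolution in weight zero.
Section 2 recalls chiral differential operators and shows that their products and
gluing maps are differential operators.
Section 3 proves the theorem. The same operators are applied to smooth
$(0,*)$-forms, and each required identity is inherited because it can be tested
on Taylor polynomials. No connection, vertex algebroid or coordinate change
formula is used.
Section 4, on which the proof does not depend, recovers the Witten genus and
Cheung's description of the resolution by a connection and a $3$-form.
\end{abstract}

\section{Background \& Outline}

The Witten genus of a compact complex manifold $M$ of complex dimension $d$ is
the power series
\[
W(M)=\int_M\hat A(TM)\,
ch\Big(\bigotimes_{n\ge1}\Sym_{q^n}(TM\oplus T^*M)\Big)
\cdot\prod_{n\ge1}(1-q^n)^{2d},
\]
where $TM$ is the holomorphic tangent bundle. It arose as the partition function
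of a quantum field theory \cite{Witten}. Gorbounov, Malikov and Schechtman
realized it as the character of a vertex superalgebra \cite{GMS1}. When
holomorphic refinements of $c_1(M)$ and $ch_2(M)$ vanish, they construct sheaves
of conformal vertex algebras $\D=\CDO_{M,\xi}$, called chiral differential
operators (CDOs), and the character of $H^*(M,\D)$ is $W(M)/\eta(q)^{2d}$.

The weight-zero component of $\D$ is $\O_M$. The main result of Cheung's paper
\cite{C1} extends the Dolbeault resolution of $\O_M$ to the whole of $\D$.

\medskip\noindent
{\bf Theorem.} {\it
Let $\D$ be a sheaf of CDOs on a complex manifold $M$
{\rm(\S\ref{sec.frames})}, for example any $\CDO_{M,\xi}$.
There exist a sheaf of dg conformal vertex algebras $(\CDC,\dbar)$ and a
morphism of sheaves of conformal vertex algebras $i:\D\to\Ech0$ such that
\begin{itemize}
\item[\rm i.]
$0\to\D\xrightarrow{\,i\,}\Ech0\xrightarrow{\,\dbar\,}\Ech1
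\xrightarrow{\,\dbar\,}\cdots$ is a fine resolution, and
\item[\rm ii.]
in weight zero it is the Dolbeault resolution $0\to\O_M\to\E^{0,*}_M$.
\end{itemize}}

The obstacle is that $\D$ is not an $\O_M$-module, so that
$\D\otimes_{\O_M}\E^{0,*}_M$ has no meaning. In \cite{C1} this is overcome by
introducing dg vertex algebroids and passing from a \v Cech model to a Dolbeault
model through three quasi-isomorphisms. The middle one requires solving for a
homotopy in terms of a connection $\nabla$ and a $3$-form $H$. A later
construction \cite{C2} develops smooth CDOs on supermanifolds, again from a pair
$(\nabla,H)$, and then lifts an odd vector field to a differential.

Our proof starts from the tensor product that does exist. If $\overline\Omega{}^*$
denotes the commutative dg algebra of antiholomorphic forms, then
$\D\otimes_{\C}\overline\Omega{}^*$ is a dg conformal vertex algebra for trivial
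reasons. It is too small to be fine. However, in a chart it contains the Taylor
polynomials of all smooth sections, and so it is large enough to detect any
identity between differential operators. It is therefore enough to see that the
products and the gluing maps of $\D$ are differential operators. We never need to
know which ones. The whole argument occupies
\S\ref{sec.bidiff}--\S\ref{sec.end}, and the resolution involves no choices.

The closest earlier work concerns the chiral de Rham complex. For that sheaf,
Kapustin \cite[\S2]{Kapustin} outlined a Dolbeault resolution in which the
coefficients are smooth $(0,*)$-forms and the antiholomorphic variables behave
as constants. Our local model is the bosonic part of his. He obtains its vertex
algebra structure from a version of \cite{MSV} with general coefficients, and
changes charts by an explicit transformation law. Song \cite{Song} obtains that
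resolution as a subcomplex of the smooth chiral de Rham complex. What is added
here is the observation that \emph{any} gluing map of CDOs is a differential
operator, and the reduction of all axioms and gluing conditions to the single
statement (\ref{taylor}). As a result, no operator product has to be checked with
smooth coefficients, and the anomaly that distinguishes CDOs from the chiral de
Rham complex never appears.

Two smaller ingredients are also known. Letting holomorphic polydifferential
operators act on Dolbeault forms is familiar from deformation quantization (see
e.g.~\cite{CDH}), and partitions of unity are made to act through the $(-1)$-st
product in \cite[\S2]{C2}. The results of \S4 are due to \cite{GMS1,C1}. We derive
them from our construction to show that it loses none of the information in
\cite{C1}.

\section{Chiral Differential Operators}

This section fixes definitions and proves the two facts about CDOs that the
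theorem needs, namely (\ref{product}) and (\ref{transition}). Repeated indices are
summed.

\subsection{}\label{sec.VA}
We use the definition of a \emph{vertex superalgebra} by products
\cite[\S4.8]{Kac}. It is a superspace $V=\bigoplus_{k\ge0}V_k$, graded by
\emph{weight}, with an even vector $1\in V_0$ and parity-preserving bilinear
products ${}_{(n)}:V_k\times V_l\to V_{k+l-n-1}$, $n\in\mathbb Z$. The axioms are
$1_{(n)}x=\delta_{n,-1}x$ for all $n$, $x_{(n)}1=\delta_{n,-1}x$ for $n\ge-1$, and
\begin{multline}\label{borcherds}
\sum_{j\ge0}\binom mj(x_{(n+j)}y)_{(m+p-j)}w\\
=\sum_{j\ge0}(-1)^j\binom nj
\Big(x_{(m+n-j)}y_{(p+j)}w-(-1)^{n+|x||y|}\,y_{(n+p-j)}x_{(m+j)}w\Big).
\end{multline}
Once $m,n,p$ and the weights of $x,y,w$ are fixed, $j$ may be restricted to a
fixed finite range. Put $Tx=x_{(-2)}1$. A \emph{conformal element} is an even
$\nu\in V_2$ such that the $L_n=\nu_{(n+1)}$ satisfy the Virasoro relations,
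$L_{-1}=T$, and $L_0$ is the weight.

A \emph{dg conformal vertex algebra} has in addition a grading by \emph{degree},
additive under products and inducing the parity, with $1$ and $\nu$ in degree
zero. It has a differential of degree one that preserves weight, is an odd
derivation of every product, and kills $1$ and $\nu$.

As usual, a sheaf of such objects is a sheaf in each weight, and the direct sum
over weights is taken on sections (cf.~\cite[\S1.1]{LLS}).

\subsection{}\label{sec.local}
Let $F=\C[a_{i,n},b^i_n:1\le i\le d,\ n<0]$, where $a_{i,n}$ and $b^i_n$ have
weight $-n$. Each $F_k$ is finite dimensional and $F_0=\C$. Let $U$ be an open set
with holomorphic coordinates $b^1,\dots,b^d$, and write $\d_i=\d/\d b^i$. On
$F\otimes\O(U)$ the variables of $F$ act by multiplication, and we put
\[
a_{i,0}=\d_i,\qquad b^i_0=b^i,\qquad
a_{i,n}=\frac{\d}{\d b^i_{-n}},\quad b^i_n=-\frac{\d}{\d a_{i,-n}}\quad(n>0).
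\]
Define fields $a_i(z)=\sum_n a_{i,n}z^{-n-1}$, $b^i(z)=\sum_n b^i_nz^{-n}$ and,
for $f\in\O(U)$,
\begin{equation}\label{fz}
f(z)=\sum_n f_nz^{-n}:=\sum_I\frac{\d^If}{I!}\,\big(b(z)-b_0\big)^I,
\end{equation}
where $I$ runs over multi-indices.

The \emph{algebra of CDOs} on $U$ is the following conformal vertex algebra
structure on $F\otimes\O(U)$ (\cite[\S3.1]{MSV}, \cite{GMS1}). For a monomial
$u\in F$, the field $\sum_n(u\otimes f)_{(n)}z^{-n-1}$ is the normally ordered
product of one field $\d_z^ma_i(z)/m!$ for each factor $a_{i,-m-1}$ of $u$, one
field $\d_z^mb^i(z)/m!$ for each factor $b^i_{-m}$, and $f(z)$. The vacuum is
$1\otimes1$, and $\nu=a_{i,-1}b^i_{-1}\otimes1$ has central charge $2d$. We
abbreviate $1\otimes f$ to $f$ and $a_{i,-1}\otimes1$ to $a_i$, so that
$a_{i,n}=(a_i)_{(n)}$ and $b^i_n=(b^i)_{(n-1)}$.

\subsection{}\label{sec.bidiff}
\emph{The products are bidifferential operators.} That is, for monomials
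$u,v\in F$ and $n\in\mathbb Z$ there are finitely many $w_{IJ}\in F$ such that
\begin{equation}\label{product}
(u\otimes f)_{(n)}(v\otimes g)=\sum_{I,J}w_{IJ}\otimes\d^If\cdot\d^Jg
\qquad\text{for all }f,g.
\end{equation}
To see this, expand the normally ordered product in modes. It becomes a sum of
constant multiples of terms $z^e\,CA\otimes(\d^If)\d^J$, where $C$ is a monomial
in negative modes and $A$ is a monomial in positive modes. Here $|J|\le\deg u$,
and $|I|\le\deg C+\deg A$ by (\ref{fz}), so each $CA$ occurs in finitely many
terms. If $v$ has weight $l$ and the product has weight $m$, then $CA$ contributes
only if $A$ lowers weight by at most $l$ and $C$ raises it by at most $m$. This
leaves finitely many $CA$.

\subsection{}\label{sec.frames}
Let $\D$ be a sheaf of conformal vertex algebras on $M$ with $\D_0=\O_M$. A
\emph{frame} consists of an open set $U_\alpha$, holomorphic coordinates on it,
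and an isomorphism of sheaves of conformal vertex algebras
$\tau_\alpha:\D|_{U_\alpha}\to F\otimes\O_{U_\alpha}$ that is the identity in
weight zero. We call $\D$ a \emph{sheaf of CDOs} if its frames cover $M$. The
sheaves $\CDO_{M,\xi}$ of \cite[\S2.6]{C1} are defined by gluing such frames.

\emph{The gluing maps $\Phi_{\alpha\beta}=\tau_\alpha\tau_\beta^{-1}$ are
differential operators.} That is, for each monomial $u\in F$ there is a finite sum
\begin{equation}\label{transition}
\Phi_{\alpha\beta}(u\otimes f)=\sum_{v,I}v\otimes c_{vI}\,\d^If
\qquad\text{for all }f,
\end{equation}
with monomials $v\in F$ and coefficients $c_{vI}\in\O(U_\alpha\cap U_\beta)$. The
derivatives are taken in the coordinates of $U_\alpha$. Indeed,
$u\otimes f=x^1_{(n_1)}\cdots x^r_{(n_r)}f$, where each $x^j$ is one of the
sections $a_i,b^i$ of the frame $\beta$. Since $\Phi=\Phi_{\alpha\beta}$ is a
homomorphism and fixes $f$,
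\begin{equation}\label{word}
\Phi(u\otimes f)=\Phi(x^1)_{(n_1)}\cdots\Phi(x^r)_{(n_r)}f.
\end{equation}
By (\ref{product}), the right hand side is a composition of holomorphic
differential operators applied to $f$.

\section{The Chiral Dolbeault Complex}

In this section we prove the theorem. The indices $\alpha,\beta,\gamma$ run over
all frames of $\D$.

\subsection{}\label{sec.def}
Put
\[
\E^*_\alpha=F\otimes\E^{0,*}_{U_\alpha},\qquad \dbar=1\otimes\dbar,
\]
with weight taken from $F$ and degree from the forms. Let $\d_i$ act on a
$(0,*)$-form by differentiating its coefficients. Then (\ref{product}) and
(\ref{transition}) make sense when $f,g$ are smooth $(0,*)$-forms and the dot is
the wedge product. We use these formulae to \emph{define} products on $\E^*_\alpha$
and maps $\Phi_{\alpha\beta}:\E^*_\beta\to\E^*_\alpha$ over
$U_\alpha\cap U_\beta$. They extend the given operations on $F\otimes\O$, which
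contains $1$ and $\nu$.

\subsection{}\label{sec.taylor}
A form is \emph{antiholomorphic} if it is the conjugate of a holomorphic form.
This notion does not depend on coordinates, and such forms are closed under
$\wedge$ and $\dbar$. Call a local section of $\E^*_\alpha$ \emph{split} if it is
a product $x\omega$ with $x\in F\otimes\O$ and $\omega$ antiholomorphic. Because
$\d_i\omega=0$ and $\dbar x=0$, split sections satisfy
\begin{equation}\label{split}
\begin{gathered}
(x\omega)_{(n)}(y\eta)=(x_{(n)}y)\,\omega\wedge\eta,\\
\dbar(x\omega)=x\,\dbar\omega,\qquad
\Phi_{\alpha\beta}(x\omega)=\Phi_{\alpha\beta}(x)\,\omega.
\end{gathered}
\end{equation}

Consider a multilinear expression in sections of fixed weights and degrees which
is a differential operator, i.e.~whose value at each point depends only on the
derivatives of its arguments at that point up to some finite order. Any finite
linear combination of compositions of the operations in \S\ref{sec.def} is of this
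kind. We claim:
\begin{equation}\label{taylor}
\text{\it if such an expression vanishes on split sections, it vanishes identically.}
\end{equation}
Indeed, its value at a point is unchanged if each argument is replaced by a Taylor
polynomial of high order at that point. A Taylor polynomial is a finite linear
combination of the split sections $(u\otimes b^I)\,(\bar b^Jd\bar b^K)$.

\subsection{}\label{sec.axioms}
By (\ref{taylor}), the following identities need only be checked on split
sections, where they are read off from (\ref{split}).
\begin{itemize}
\item[(a)]
\emph{$\E^*_\alpha$ is a sheaf of vertex superalgebras.} Evaluate
(\ref{borcherds}) on $x\omega,y\eta,w\zeta$. Each term is the corresponding term
for $x,y,w$ times $\omega\wedge\eta\wedge\zeta$, because the parity sign in the
last term cancels the sign from exchanging $\eta$ and $\omega$. So the identity
follows from the one in $F\otimes\O$. The vacuum axioms for $x\omega$ are those
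for $x$, multiplied by $\omega$.
\item[(b)]
\emph{$\nu$ is conformal of central charge $2d$.} We have
$L_n(x\omega)=(L_nx)\omega$ and $T(x\omega)=(Tx)\omega$, so the relations among
these operators and the weight are inherited.
\item[(c)]
\emph{$\dbar$ is an odd derivation of every product.} This is the Leibniz rule for
$\omega\wedge\eta$. It is clear that $\dbar^2=0$ and $\dbar1=\dbar\nu=0$.
\item[(d)]
\emph{$\Phi_{\alpha\beta}$ is a morphism of dg conformal vertex algebras,
$\Phi_{\alpha\alpha}=\mathrm{id}$ and
$\Phi_{\alpha\beta}\Phi_{\beta\gamma}=\Phi_{\alpha\gamma}$.} On $x\omega$, the
maps $\Phi$ act only on $x$ and $\dbar$ acts only on $\omega$, so they commute.
The other assertions reduce to the same assertions for $F\otimes\O$, which hold
because $\Phi_{\alpha\beta}=\tau_\alpha\tau_\beta^{-1}$ there.
\end{itemize}

\subsection{}\label{sec.end}
By \S\ref{sec.axioms}, the $\E^*_\alpha$ glue to a sheaf of dg conformal vertex
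algebras $\CDC$, and the inclusions $F\otimes\O_{U_\alpha}\subset\E^0_\alpha$ glue
to a morphism $i:\D\to\Ech0$.

Over $U_\alpha$, the weight-$k$ component of $0\to\D\to\CDC$ is the Dolbeault
resolution of $\O_{U_\alpha}$ tensored with the vector space $F_k$. It is exact by
the $\dbar$-Poincar\'e lemma. In weight zero, $F_0=\C$, every
$\Phi_{\alpha\beta}$ is the identity and ${}_{(-1)}$ is the wedge product. This
gives (ii).

Finally, take a smooth partition of unity $\{\rho_j\}$ subordinate to a locally
finite open cover of $M$. By (ii), each $\rho_j$ is a global section of $\CDC$.
The sheaf endomorphism $(\rho_j)_{(-1)}$ preserves weight and degree and vanishes
outside the support of $\rho_j$, and
$\sum_j(\rho_j)_{(-1)}=1_{(-1)}=\mathrm{id}$. Hence the resolution is fine, and
the theorem is proved.\hfill$\square$

\section{The Witten Genus and a Global Description}

This section derives the further properties of the resolution that are stated in
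\cite{C1}, and identifies $\CDC$ with the sheaf constructed there.

\subsection{}\label{sec.genus}
Let $M$ be compact. The theorem gives $H^*(\Gamma(\CDC),\dbar)\cong H^*(M,\D)$.
This is an isomorphism of conformal vertex superalgebras, since a pairing of fine
resolutions computes the cup product \cite[II.6.6]{Godement}. We claim that
\begin{equation}\label{char}
\mathrm{char}\,H^*\big(\Gamma(\CDC),\dbar\big)
=q^{-d/12}\sum_{k\ge0}q^k\chi(\D_k)=\frac{W(M)}{\eta(q)^{2d}}\,.
\end{equation}
The first equality is the definition of the character at central charge $2d$.

For the second, let $\Phi=\Phi_{\alpha\beta}$, let $\varphi^i$ be the coordinates
of $U_\beta$, and put $g^i_j=\d_j\varphi^i$. Since $\Phi(a_i)$ has weight one and
$\Phi(a_i)_{(0)}\varphi^k=\delta_i^k$,
\[
\Phi(a_i)=a_{j,-1}\otimes(g^{-1})^j_i+b^j_{-1}\otimes c_{ij}
\]
for some functions $c_{ij}$. Define the \emph{charge} of a monomial in $F$ as its
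number of $a$'s minus its number of $b$'s. For $n\ne0$ the operators $a_{i,n}$ and
$b^i_n$ have charges $1$ and $-1$, and the zero modes have charge $0$. By
(\ref{fz}), for $n<0$ and up to operators of lower charge,
\[
\Phi(a_i)_{(n)}\equiv a_{j,n}\otimes(g^{-1})^j_i,\qquad
(\varphi^i)_{(n-1)}\equiv b^j_n\otimes g^i_j.
\]
By (\ref{word}), the increasing filtration by charge is therefore globally
defined, and the associated graded sheaf of $\D_k$ is the coefficient of $q^k$ in
$\bigotimes_{n\ge1}\Sym_{q^n}(\T_M\oplus\Omega^1_M)$.

Next, the relations $[L_1,a_{j,-1}]=a_{j,0}$ and $[L_1,b^j_{-1}]=0$ give
\begin{equation}\label{L1}
L_1\big(a_{j,-1}\otimes X^j+b^j_{-1}\otimes\lambda_j\big)=\d_jX^j.
\end{equation}
Thus $0=\Phi(L_1a_i)=\d_j(g^{-1})^j_i=-(g^{-1})^j_i\,\d_j\log\det g$. So $\det g$
is locally constant, $c_1(M)=0$ rationally, and the Todd class equals
$\hat A(TM)$. The Hirzebruch--Riemann--Roch theorem now yields (\ref{char}).

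\subsection{}\label{sec.wt1}
From here on $M$ need not be compact. The letters $f$, $\lambda$ and $X,Y$ denote
smooth functions, $(1,0)$-forms and $(1,0)$-vector fields, and
$\Lie_X=\iota_X\d+\d\iota_X$. In a frame, identify $\lambda=\lambda_i\,db^i$ with
$b^i_{-1}\otimes\lambda_i$, put $\sigma(X)=a_{i,-1}\otimes X^i$, and let $X'$ be
the matrix $(\d_jX^i)$. The fields of functions and $1$-forms commute with each
other, and
\begin{equation}\label{flat}
\begin{gathered}
Tf=\d f,\qquad f_{(-1)}\lambda=f\lambda,\qquad \sigma(X)_{(0)}f=Xf,\\
\sigma(X)_{(1)}\lambda=\lambda_{(1)}\sigma(X)=\lambda(X),\\
\sigma(X)_{(0)}\lambda=\Lie_X\lambda,\qquad
\lambda_{(0)}\sigma(X)=-\iota_X\d\lambda,\\
f_{(-1)}\sigma(X)=\sigma(fX)-X^i\,\d(\d_if),\qquad
\sigma(X)_{(1)}\sigma(Y)=-\Tr(X'Y'),\\
\sigma(X)_{(0)}\sigma(Y)=\sigma([X,Y])-\Tr(\d X'\cdot Y').
\end{gathered}
\end{equation}
By (\ref{taylor}) it suffices to check these for holomorphic arguments. The first
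three lines come directly from the fields in \S\ref{sec.local}. For the last two,
move $a_{j,-1}$ to the left using $[a_{j,m},f_n]=(\d_jf)_{m+n}$. This gives the
formula for $f_{(-1)}\sigma(X)$, and also
\[
\sigma(X)_{(n)}\sigma(Y)=a_{j,-1}\,\sigma(X)_{(n)}Y^j-\sigma(\d_jX)_{(n-1)}Y^j.
\]
Now take $n=1,0$ and use $\sigma(X)_{(-1)}f=\sigma(fX)+(\d_if)\,\d X^i$.

The first line of (\ref{flat}) shows that the inclusion of $(1,0)$-forms in
$\Ech0_1$ and the projection $\sigma(X)+\lambda\mapsto X$ do not depend on the
frame.

\subsection{}\label{sec.splitting}
Let $\nabla$ be the Chern connection of a hermitian metric and $\Gamma$ its
connection matrix in the coordinates of a frame. Thus $\Gamma$ has type $(1,0)$,
$\d\Gamma=-\Gamma\wedge\Gamma$, and the curvature is $R=\dbar\Gamma$. Covariant
derivatives below are taken in $(1,0)$-directions. Write $\Gamma_X=\Gamma(X)$. The
matrix $\tn X=X'+\Gamma_X$ represents the global endomorphism
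$Y\mapsto\nabla_XY-[X,Y]$. Following \cite[\S4.5]{C1}, for a local $(2,0)$-form
$B$ put
\[
s(X)=\sigma(X)-h(X)+\tfrac12\iota_XB,\qquad
h(X)=\Tr(N_X\Gamma),\qquad N_X=X'+\tfrac12\Gamma_X.
\]
Since $h(fX)-fh(X)=X^i(\d_jf)\Gamma^j_i$, it follows from (\ref{flat}) that
\begin{equation}\label{global1}
\begin{aligned}
f_{(-1)}s(X)-s(fX)&=-(\nabla\d f)(X),\\
s(X)_{(1)}s(Y)&=-\Tr(\tn X\cdot\tn Y).
\end{aligned}
\end{equation}
The difference of two splittings that satisfy (\ref{global1}) is linear over
functions by the first equation and skew by the second, so it is contraction with
a $(2,0)$-form. The local splittings with $B=0$ therefore differ by a \v Cech
cocycle in the fine sheaf $\E^{2,0}_M$. This cocycle is a coboundary, so we can
choose $B=B_\alpha$ in each frame such that $s$ is globally defined.

We extend $s$ to $\T_M\otimes\E^{0,*}_M$ by $s(X\omega)=s(X)\omega$ for
antiholomorphic $\omega$. This identifies $\CDC_1$ with
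$(\Omega^1_M\oplus\T_M)\otimes_{\O_M}\E^{0,*}_M$. All products are bilinear over
antiholomorphic forms, so they are determined by their values in degree zero.

\subsection{}\label{sec.H}
In each frame define
\[
H=dB-\Tr(\Gamma\wedge R)+\tfrac13\Tr(\Gamma\wedge\Gamma\wedge\Gamma),\qquad
A=\Tr\Gamma.
\]
Then $H$ has type $(3,0)+(2,1)$, $dH=-\Tr(R\wedge R)$ by the Chern--Simons
formula, and $dA=\Tr R$. The differential in weight one is
$(\lambda,X)\mapsto(\dbar\lambda+\bar\Delta X,\dbar X)$, where
$\bar\Delta X=\dbar s(X)-s(\dbar X)$. We claim that, for $\bar Z$ of type $(0,1)$,
\begin{equation}\label{global2}
\begin{aligned}
s(X)_{(0)}s(Y)-s([X,Y])&=-\Tr\big(\nabla(\tn X)\cdot\tn Y\big)
  +\tfrac12H(X,Y,\cdot),\\
(\bar\Delta X)(Y,\bar Z)&=\Tr\big(\tn X\cdot R(Y,\bar Z)\big)
  +\tfrac12H(X,Y,\bar Z),\\
L_1s(X)&=\Tr\tn X-A(X).
\end{aligned}
\end{equation}
All other terms being global, these equations show that $H$ and $A$ are global
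forms.

For the first equation, suppose first that $B=0$. By (\ref{flat}), the left hand
side is $-\Tr(\d X'\cdot Y')-\Lie_Xh(Y)+\iota_Y\d h(X)+h([X,Y])$. From
$\d\Gamma=-\Gamma\wedge\Gamma$ we get
\begin{align*}
\Lie_Xh(Y)&=\Tr\big(N_Y\,\d\Gamma_X+(XN_Y+[\Gamma_X,N_Y])\,\Gamma\big),\\
\iota_Y\d h(X)&=\Tr\big(-\Gamma_Y\,\d N_X+(YN_X-[N_X,\Gamma_Y])\,\Gamma\big),\\
N_{[X,Y]}&=XN_Y-YN_X-[X',Y']+\tfrac12[\Gamma_X,\Gamma_Y].
\end{align*}
The total is
\[
-\Tr\big(\d(\tn X)\cdot\tn Y+[\tn X,\tn Y]\,\Gamma\big)
+\tfrac12\Tr\big([\Gamma_X,\Gamma_Y]\,\Gamma\big),
\]
which is the right hand side. By Cartan's formula, a nonzero $B$ adds
$\frac12\iota_Y\iota_X\d B$ to both sides.

In $\bar\Delta X$, the operator $\dbar$ falls only on $\Gamma$ and $B$. Hence
\[
(\bar\Delta X)(Y,\bar Z)
=\Tr\big(N_X\,R(Y,\bar Z)+\tfrac12R(X,\bar Z)\,\Gamma_Y\big)
+\tfrac12\dbar B(X,Y,\bar Z).
\]
Substituting $N_X=\tn X-\frac12\Gamma_X$ gives the second equation. The third is
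(\ref{L1}).

\subsection{}\label{sec.free}
Equations (\ref{global1}) and (\ref{global2}) are the formulae of
\cite[\S4.8, \S4.11]{C1}. The sheaf $\CDC_{M,\nabla,H}$ of that paper is by
definition freely generated by its components of weight zero and one, with these
operations. To identify it with $\CDC$, we show that $\CDC$ is also freely
generated.

Let $U$ be the domain of a frame. Let $V$ be the weight-graded vertex superalgebra
generated by $\CDC_0(U)\oplus\CDC_1(U)$, subject to the relations that the vacuum
and all products of weight at most one are the given ones. It is generated by the
$a_i$ and the smooth $(0,*)$-forms $\omega$. In $V$ the modes of the $a_i$ commute,
the modes of forms supercommute, and $[a_{i,m},\omega_n]=(\d_i\omega)_{m+n}$. In
particular $F$ acts on $V$. The natural map $V\to\CDC(U)$ sends $u\cdot\omega$ to
$u\otimes\omega$, so it is bijective provided that the span $V'$ of the elements
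$u\cdot\omega$ is all of $V$.

The commutation relations show that $V'$ is stable under every $a_{i,n}$. They
also show that it is stable under every $\omega_n$, once we know that
$\omega_n\eta\in V'$ for all forms $\omega,\eta$. This is clear for $n\ge0$. For
$n<0$, the weight-one relation $T\omega=(\d_i\omega)_{(-1)}Tb^i$ gives
\[
n\,\omega_n\eta=\sum_{n\le m<0}m\,b^i_m\,(\d_i\omega)_{n-m}\,\eta,
\]
and we conclude by induction on $-n$. Thus $V'=V$.

The differentials of the two sheaves are derivations that agree on generators, so
they agree. The conformal elements agree too, for the following reason. If two
conformal elements have the same $L_1$ in weight one, their difference $\delta$
satisfies $\delta_{(n)}a_i=\delta_{(n)}b^i=0$ for $n\ge0$. By skew-symmetry,
$\delta$ is killed by all $a_{i,n},b^i_n$ with $n>0$. It is then constant in the
variables of $F$, and having weight two, it is zero. Therefore
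\[
\CDC\cong\CDC_{M,\nabla,H}.
\]

\subsection{}
Conversely, every $H$ occurs. Suppose that $M$ has an atlas of polydiscs with
locally constant Jacobian determinants, so that $A=\Tr\Gamma$ is global. Let $H$
have type $(3,0)+(2,1)$ and satisfy $dH=-\Tr(R\wedge R)$. On each polydisc, the
equation defining $H$ in \S\ref{sec.H} can be solved for $B$: the
$\dbar$-Poincar\'e lemma solves its $(2,1)$-part, and what remains is a closed
holomorphic $3$-form, hence exact.

By \S\ref{sec.splitting}--\S\ref{sec.free}, the local complexes
$F\otimes\E^{0,*}$ are then freely generated by restrictions of the same global
data. So they glue, together with their conformal elements. The kernel of $\dbar$
in degree zero is a sheaf of CDOs that gives back $H$.

The only freedom in \S\ref{sec.splitting} is to add a global $(2,0)$-form to all
$B_\alpha$, and $\D$ is recovered from $\CDC$ as a kernel. Hence two sheaves of
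CDOs are isomorphic as sheaves of vertex algebras, by a map fixing $\O_M$, exactly
when their forms $H$ agree modulo $d\,\E^{2,0}(M)$.

\end{document}
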